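\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\Aloc}{\mathcal{A}_{\mathrm{loc}}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\clr}{c_{\mathrm{LR}}}
\newcommand{\Clr}{C_{\mathrm{LR}}}
\newcommand{\Cvol}{C_{\mathrm{vol}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
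\newcommand{\jx}{\langle x\rangle}

\title{Dynamics of linearly growing derivations:\\ a short proof by a change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Teufel, Wesle and Wessel proved that a derivation of a quantum lattice system whose local terms grow at most linearly in space generates a unique dynamics with an exponential light cone, provided that bounded generators have linear light cones.
We give a short proof of their theorem that treats all times at once.
The size of the local terms is capped at a level that follows the exponential cone, and a change of time turns this cone into a linear one.
Existence, uniqueness and the locality bound then follow from one commutator estimate.
The argument needs one power less of spatial decay and gives an explicit rate for the cone.
\end{abstract}

\section{Introduction}

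This note concerns derivations $\mL_\Phi=\sum_{x\in\Gamma}[\Phi_x,\cdot\,]$ on the quasi-local algebra of a fermion or spin system whose local terms, which may depend on time, satisfy
\[
  \norm{\Phi_x}_{G,x}\le C_\Phi\,\bigl(1+d(x,x_0)\bigr).
\]
The norm on the left measures both the size of $\Phi_x$ and its decay away from $x$.
Teufel, Wesle and Wessel \cite[Theorem ``for all times'', Section~3]{TWW} showed that such a derivation generates a unique dynamics with an exponential light cone, under the hypothesis that generators with uniformly bounded terms obey a Lieb-Robinson bound with a linear light cone.
Their result has been proposed as a basis for automorphic equivalence at varying magnetic field \cite{MMMTW}.
De Nittis and G\'omez \cite{DG} allow polynomial growth, but take a propagation estimate for the truncations of $\Phi$ itself as a hypothesis.
We know of no proof of the theorem other than the original one, and our aim is to give a simpler one.

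The difference between the two proofs can be seen for an ODE $\dot y=v(y)$ with $\abs{v(y)}\le C(1+\abs{y})$.
One way to solve it globally is to solve it for a fixed short time and restart.
Another is to anticipate that the solution stays in a ball of exponentially growing radius $R(u)$, and to damp $v$ outside this ball so that it is of order $R(u)$ everywhere.
In the new time $\int R(u)\,\dd u$ the damped field is bounded, and the radius of the ball grows linearly.
The proof in \cite{TWW} follows the first route.
It establishes a short-time theorem through a four-term splitting and four auxiliary lemmas, repeats the splitting for uniqueness, and then extends convergence, uniqueness and the locality bound by concatenation.
We follow the second route, which needs neither a short-time theorem nor concatenation.
There is one splitting into two terms, and the only auxiliary lemma is a substitution in the time variable.

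Several ingredients are taken from \cite{TWW}: the setting and the truncations, the use of Duhamel's formula, the cutting of a distant term at a radius proportional to its distance from $x_0$, and the passage from a comparison estimate to the generator property and the locality bound.
What we add is the moving cap, combined with the change of time.
Both have precedents elsewhere.
The ODE picture goes back to Wintner \cite{Wintner}, and Chernoff \cite{Chernoff} used a growing propagation speed in a similar way for hyperbolic equations.
Moving cutoffs are a standard tool for propagation bounds, see for example \cite{FLS}.
The usual Lieb-Robinson bounds for time-dependent interactions already contain the time integral of the interaction norm \cite[Theorem~3.1]{NSY19}; we only have to observe that the hypothesis of \cite{TWW} has this form automatically.

Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:results} contains the assumptions and statements, which are proved in Section~\ref{sec:proofs}.
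The change of time is carried out in Appendix~\ref{app}.
No result of \cite{TWW} is used.

\section{Mathematical setup}\label{sec:setup}

We work in the setting of \cite{TWW}.
Let $(\Gamma,d)$ be a countable metric space whose closed balls satisfy $\abs{B_r(x)}\le\Cvol(1+r)^D$.
Let $\mA$ be the CAR algebra over $\ell^2(\Gamma,\mathbb{C}^n)$, let $\mA_M$ be the subalgebra generated by the sites in $M\subseteq\Gamma$, and let $\mA^+$ and $\mA_M^+$ be their even parts.
For finite $M$ the algebra $\mA_M$ is finite-dimensional, and the union $\Aloc$ of these algebras is dense in $\mA$.
For a spin system, read $\mA^+=\mA$ throughout.

The conditional expectations $\E_M\colon\mA\to\mA_M$ with respect to the tracial state \cite[Theorem~4.7]{AM} are linear contractions that fix $\mA_M$, preserve self-adjointness and evenness, and satisfy $\E_M\E_N=\E_{M\cap N}$.

\begin{definition}
A \emph{decay function} is a bounded function $F\colon[0,\infty)\to(0,\infty)$.
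We write $\nu_F$ for the supremum of all $\nu\ge0$ such that $(1+r)^\nu F(r)$ is bounded, and set
\[
  \norm{A}_{F,x}:=\norm{A}+\sup_{r\ge0}\frac{\norm{(1-\E_{B_r(x)})A}}{F(r)} .
\]
For $F(r)=(1+r)^{-\nu}$ this is denoted by $\norm{A}_{\nu,x}$, and $\mA_\nu$ is the space of all $A\in\mA$ for which it is finite at every $x$.
\end{definition}

Since the conditional expectations are commuting contractions, $\norm{\E_MA}_{F,x}\le\norm{A}_{F,x}$.
Moreover, $A\in\mA_\nu$ as soon as $\norm{A}_{\nu,y}$ is finite for one $y$, because $\norm{(1-\E_{B_{r+d(x,y)}(x)})A}\le2\norm{(1-\E_{B_r(y)})A}$.

\begin{definition}
A \emph{zero-chain} on an interval $I$ is a family of norm-continuous maps $\Phi_x\colon I\to\mA^+$, $x\in\Gamma$, with self-adjoint values, such that $\mL_{\Phi(t)}A:=\sum_x[\Phi_x(t),A]$ converges unconditionally for all $t\in I$ and $A\in\Aloc$.
We set $\tnorm{\Phi}_F:=\sup_{t,x}\norm{\Phi_x(t)}_{F,x}$.
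A \emph{cocycle} is a family $(\alpha_{s,t})_{s,t\in I}$ of $*$-automorphisms of $\mA$ with $\alpha_{s,t}\alpha_{t,u}=\alpha_{s,u}$.
It is \emph{generated by} $\Phi$ if
\[
  \partial_t\,\alpha_{s,t}A=\alpha_{s,t}\,\ii\mL_{\Phi(t)}A
  \qquad\text{for all } s,t\in I \text{ and } A\in\Aloc .
\]
\end{definition}

We call a zero-chain $\Psi$ \emph{finite} if it has finitely many non-zero terms, all with values in $\mA_M$ for one finite set $M$.
Its cocycle $\beta_{s,t}$ is conjugation by the unitary $U_{s,t}\in\mA_M$ that solves $\partial_tU_{s,t}=\ii\,U_{s,t}\sum_x\Psi_x(t)$ with $U_{s,s}=1$.
In particular, $\beta_{s,t}$ preserves $\mA_M$ and $\partial_s\beta_{s,t}=-\ii\mL_{\Psi(s)}\beta_{s,t}$.

\section{Results}\label{sec:results}

Let $\Phi$ be a zero-chain on $I$, and let $F$ and $G$ be decay functions with
\[
  \bar\mu:=\min\bigl(\nu_F-(2D+1),\ \nu_G-(D+1)\bigr)>0 .
\]
In \cite{TWW} the smaller number $\mu=\bar\mu-1$ is required to be positive.
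The following two assumptions are those of \cite{TWW}.

\begin{assumption}\label{ass:growth}
There are $x_0\in\Gamma$ and $C_\Phi>0$ such that $\norm{\Phi_x(t)}_{G,x}\le C_\Phi\jx$ for all $x$ and $t$, where $\jx:=1+d(x,x_0)$.
\end{assumption}

\begin{assumption}\label{ass:LR}
There are $\Clr,\clr>0$ such that the cocycle $\beta$ of any zero-chain $\Psi$ on $I$ with $\tnorm{\Psi}_G<\infty$ satisfies
\[
  \norm{[\beta_{s,t}A,B]}\le\Clr\norm{A}\norm{B}\abs{X}\,
  F\bigl(\bigl[d(X,Y)-\clr\tnorm{\Psi}_G\abs{t-s}\bigr]_+\bigr)
\]
for all $A\in\mA_X$, $B\in\mA_Y^+$ and $s,t\in I$. Here $[a]_+=\max(a,0)$.
\end{assumption}

We apply Assumption~\ref{ass:LR} only to finite zero-chains, which however depend on time even if $\Phi$ does not.

Write $\Lambda_r:=B_r(x_0)$.
For $k\in[0,\infty)$ the truncation $\Phi^k$ is given by $\Phi^k_x:=\E_{B_{k/2}(x)}\Phi_x$ for $x\in\Lambda_{k/2}$ and $\Phi^k_x:=0$ otherwise.
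It is a finite zero-chain with values in $\mA_{\Lambda_k}$, and its cocycle is denoted by $\alpha^k$.
We also put $\Phi^\infty:=\Phi$ and let $\alpha^\infty$ stand for any cocycle generated by $\Phi$, should there be one.
Every $\Phi^l$ with $l\le\infty$ satisfies Assumption~\ref{ass:growth} with the same constant.

Fix $\nu\in(0,\bar\mu)$ and $\kappa>1$.
The notation $a\lesssim b$ means $a\le Cb$ with a constant that depends only on $\nu$, $\kappa$, $D$, $\Cvol$, $F$, $G$, $\Clr$ and $\clr$, and in particular not on $\Phi$ or on the times.
All the analysis is contained in the following statement.

\begin{proposition}\label{prop}
Let $r\ge0$, $A\in\mA_{\Lambda_r}$ and $s,t\in I$, and let $k<\infty$ and $l$ satisfy
\[
  2\kappa(1+r)\,\e^{\kappa\clr C_\Phi\abs{t-s}}\le k\le l\le\infty .
\]
Then
\begin{align}
  \norm{\mL_{\Phi^l(t)}A-\mL_{\Phi^k(t)}A}&\lesssim C_\Phi\,(1+r)^{-\nu}\norm{A},\label{eq:gen}\\
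  \norm{\alpha^l_{s,t}A-\alpha^k_{s,t}A}&\lesssim(1+r)^{-\nu}\norm{A}.\label{eq:dyn}
\end{align}
\end{proposition}

For the proof we compare both evolutions with a third one, whose terms are capped at size $C_\Phi R(u)$ at time $u$.
The capped generator agrees with $\Phi^k$ up to radius $R(u)$, and it spreads observables with speed at most $\clr C_\Phi R(u)$.
If the radius moves $\kappa$ times faster than that, the observable stays within the fraction $1/\kappa$ of it, up to small tails, and hardly notices the cap.
This requirement is a linear differential equation for $R$, and its solution is the exponential light cone.

\begin{theorem}\label{thm}
Under Assumptions~\ref{ass:growth} and~\ref{ass:LR}, the zero-chain $\Phi$ generates exactly one cocycle $(\alpha_{s,t})_{s,t\in I}$.
For every $A\in\mA$ one has $\alpha^k_{s,t}A\to\alpha_{s,t}A$ as $k\to\infty$, uniformly for bounded $\abs{t-s}$.
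For every $\nu\in(0,\bar\mu)$ and $\kappa>1$ there is a constant $C_{\nu,\kappa}$, independent of $\Phi$, such that
\begin{equation}\label{eq:growth}
  \norm{\alpha_{s,t}A}_{\nu,x_0}\le C_{\nu,\kappa}\,\e^{\kappa\nu\clr C_\Phi\abs{t-s}}\,\norm{A}_{\nu,x_0}
\end{equation}
for all $s,t\in I$ and $A\in\mA_\nu$. In particular, $\alpha_{s,t}\mA_\nu\subseteq\mA_\nu$.
\end{theorem}

Taking $\kappa=2$ gives the main theorem of \cite{TWW}, with their rate $\gamma_\nu$ equal to $2\nu\clr$ and their range $\nu<\mu$ enlarged to $\nu<\mu+1$.
Their short-time theorem follows as well.
Indeed, the proof of \eqref{eq:dyn} uses $\alpha^\infty$ only between $s$ and $t$, so uniqueness also holds on every subinterval of $I$.

\section{Proofs}\label{sec:proofs}

Because $\nu<\bar\mu$, we have
\begin{equation}\label{eq:decay}
  G(\rho)\lesssim(1+\rho)^{-(D+1+\nu)}
  \qquad\text{and}\qquad
  F(\rho)\lesssim(1+\rho)^{-(2D+1+\nu)} .
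\end{equation}

\subsection{Comparison for all times: Proof of Proposition~\ref{prop}}

\paragraph{The capped generator}
For $u\in I$ and $x\in\Gamma$ define
\[
  R(u):=\kappa(1+r)\,\e^{\kappa\clr C_\Phi\abs{t-u}},\qquad
  m_x(u):=\max\bigl(\jx,R(u)\bigr),\qquad
  \Psi_x(u):=\frac{R(u)}{m_x(u)}\,\Phi^k_x(u).
\]
Then $\Psi$ is a finite zero-chain with values in $\mA_{\Lambda_k}$, and $\norm{\Psi_x(u)}_{G,x}\le C_\Phi R(u)$.
Let $\beta$ be its cocycle and put $A(u):=\beta_{u,t}A\in\mA_{\Lambda_k}$.
By Lemma~\ref{lem}, the distance that enters the Lieb-Robinson bound for $\beta_{u,t}$ is reduced by
\begin{equation}\label{eq:travel}
  \clr C_\Phi\,\Bigl|\int_u^tR(w)\,\dd w\Bigr|=\frac{R(u)}{\kappa}-(1+r).
\end{equation}

\paragraph{Commutator estimate}
We claim that, for all $u$ between $s$ and $t$,
\begin{equation}\label{eq:key}
  \norm{(\mL_{\Phi^l(u)}-\mL_{\Psi(u)})\,A(u)}\lesssim C_\Phi\,R(u)^{-\nu}\norm{A}.
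\end{equation}
Fix such a $u$, abbreviate $R=R(u)$ and $m_x=m_x(u)$, and note that $1+r\le R\le k/2$.
With $\delta:=\frac12(1-\frac1\kappa)$ set
\[
  V_x:=\Phi^l_x(u)-\Psi_x(u)\qquad\text{and}\qquad W_x:=\E_{B_{\delta m_x}(x)}V_x .
\]
Since $\norm{V_x}_{G,x}\le2C_\Phi m_x$, the first bound in \eqref{eq:decay} gives, for every $x$,
\[
  \norm{V_x-W_x}\le2C_\Phi\,m_x\,G(\delta m_x)\lesssim C_\Phi\,m_x^{-D-\nu}.
\]
If $\jx\le R$, then $V_x=(\E_{B_{l/2}(x)}-\E_{B_{k/2}(x)})\Phi_x(u)$ and $\delta m_x\le k/2$, so that $W_x=0$.
If $\jx>R$, then $m_x=\jx$, and the distance from $\Lambda_r$ to $B_{\delta m_x}(x)$ is at least $(1-\delta)m_x-(1+r)$.
After subtracting \eqref{eq:travel}, at least $(1-\delta)m_x-R/\kappa\ge\delta m_x$ is left.
Lemma~\ref{lem}, the second bound in \eqref{eq:decay} and $\abs{\Lambda_r}\le\Cvol m_x^D$ therefore give
\[
  \norm{[W_x,A(u)]}\lesssim\norm{A}\cdot C_\Phi m_x\cdot m_x^D\cdot m_x^{-(2D+1+\nu)}
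  =C_\Phi\,m_x^{-D-\nu}\norm{A}.
\]
Hence $\norm{[V_x,A(u)]}\lesssim C_\Phi\,m_x^{-D-\nu}\norm{A}$ for all $x$.
Finally, $m_x\ge R$ always, and at most $\Cvol(2^{j+1}R)^D$ sites have $2^jR\le m_x<2^{j+1}R$. Thus
\[
  \sum_{x\in\Gamma}m_x^{-D-\nu}\le\Cvol\sum_{j\ge0}(2^{j+1}R)^D\,(2^jR)^{-D-\nu}\lesssim R^{-\nu},
\]
which proves \eqref{eq:key}.

\paragraph{Integration}
The curve $A(u)$ is differentiable and stays in the finite-dimensional space $\mA_{\Lambda_k}\subseteq\Aloc$.
Expanding it in a basis shows that the product rule applies, also for $l=\infty$, and yields
\[
  \partial_u\,\alpha^l_{s,u}A(u)=\alpha^l_{s,u}\,\ii\,(\mL_{\Phi^l(u)}-\mL_{\Psi(u)})\,A(u).
\]
Automorphisms are isometric, so \eqref{eq:key} and the mean value inequality give
\begin{equation}\label{eq:int}
  \norm{\alpha^l_{s,t}A-\beta_{s,t}A}
  \lesssim C_\Phi\norm{A}\,\Bigl|\int_s^tR(u)^{-\nu}\,\dd u\Bigr|
  \le\frac{(1+r)^{-\nu}}{\kappa\nu\clr}\,\norm{A}.
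\end{equation}
Neither $\Psi$ nor $\beta$ depends on $l$, and $l=k$ is allowed.
By the triangle inequality, \eqref{eq:dyn} follows from \eqref{eq:int}, and \eqref{eq:gen} follows from \eqref{eq:key} at $u=t$.
\qed

\subsection{Existence and uniqueness: Proof of Theorem~\ref{thm}}

A local operator lies in $\mA_{\Lambda_r}$ for all large $r$.
For such an operator the right-hand sides of \eqref{eq:gen} and \eqref{eq:dyn} can therefore be made arbitrarily small by taking $k$ large.

\paragraph{Convergence and uniqueness}
By \eqref{eq:dyn}, $\alpha^k_{s,t}A$ is Cauchy as $k\to\infty$ for $A\in\Aloc$, uniformly for bounded $\abs{t-s}$.
Since the $\alpha^k_{s,t}$ are isometries, the same holds for all $A\in\mA$.
The limits $\alpha_{s,t}$ are $*$-homomorphisms, strongly continuous in $t$, with $\alpha_{s,t}\alpha_{t,u}=\alpha_{s,u}$ and $\alpha_{s,s}=\mathrm{id}$.
In particular they are invertible and form a cocycle.
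By \eqref{eq:dyn} with $l=\infty$, every cocycle generated by $\Phi$ agrees with this limit on $\Aloc$, and hence on $\mA$.

\paragraph{Generator property}
Let $A\in\Aloc$.
By \eqref{eq:gen} with $l=\infty$ and $s=t$, the continuous functions $u\mapsto\mL_{\Phi^k(u)}A$ converge to $u\mapsto\mL_{\Phi(u)}A$ uniformly on $I$.
So the latter is continuous, and dominated convergence lets us pass to the limit in
\[
  \alpha^k_{s,t}A=A+\int_s^t\alpha^k_{s,u}\,\ii\mL_{\Phi^k(u)}A\,\dd u .
\]
The limiting integrand is continuous, and differentiation in $t$ shows that $\Phi$ generates $\alpha$.

\paragraph{Growth estimate}
Let $A\in\mA_\nu$ and $L:=2\kappa\,\e^{\kappa\clr C_\Phi\abs{t-s}}$.
For $k\ge L$ define $r\in[0,k]$ by $1+r=k/L$ and put $A_r:=\E_{\Lambda_r}A$.
As $\alpha^k_{s,t}A_r\in\mA_{\Lambda_k}$, the bound \eqref{eq:dyn} with $l=\infty$ gives
\begin{align*}
  \norm{(1-\E_{\Lambda_k})\,\alpha_{s,t}A}
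  &\le2\norm{A-A_r}+2\norm{\alpha_{s,t}A_r-\alpha^k_{s,t}A_r}\\
  &\lesssim(1+r)^{-\nu}\norm{A}_{\nu,x_0}
  \le\Bigl(\frac{2L}{1+k}\Bigr)^{\nu}\norm{A}_{\nu,x_0}.
\end{align*}
For $k<L$ the same conclusion holds because the left-hand side is at most $2\norm{A}$ and $1+k\le2L$.
Together with $\norm{\alpha_{s,t}A}=\norm{A}$ this is \eqref{eq:growth}.
\qed

\begin{remark}
The same argument covers Wintner's condition from ODE theory.
Replace $C_\Phi\jx$ in Assumption~\ref{ass:growth} by $v(\jx)$, where $v>0$ is continuous and non-decreasing, $\int_1^\infty\dd m/v(m)=\infty$, and $m^{-1-\eta}v(m)$ is non-increasing for some $\eta\in[0,\nu)$.
Define $R(u)$ by $\int_{\kappa(1+r)}^{R(u)}\dd m/v(m)=\kappa\clr\abs{t-u}$, take $k\ge2R(s)$, and set $\Psi_x=v(R)\,\Phi^k_x/v(m_x)$.
Then \eqref{eq:travel} holds with $v(R)$ in place of $C_\Phi R$.
The commutators are bounded by a multiple of $v(m_x)\,m_x^{-D-1-\nu}\norm{A}\le v(R)R^{-1-\eta}\,m_x^{-D-(\nu-\eta)}\norm{A}$, so the right-hand side of \eqref{eq:key} becomes $v(R)R^{-1-\nu}\norm{A}$, with a constant that also depends on $\eta$.
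At $u=t$ this tends to zero as $r\to\infty$, and its time integral is again of order $(1+r)^{-\nu}\norm{A}$, because $\abs{\dd R}=\kappa\clr v(R)\abs{\dd u}$.
Existence, uniqueness and convergence follow as before.
An example is $v(m)=Cm(\eta^{-1}+\ln m)$ with $\eta>0$.
\end{remark}

\appendix
\section{Change of time}\label{app}

\begin{lemma}\label{lem}
Let $\Psi$ be a finite zero-chain on $I$ with cocycle $\beta$, and let $g\colon I\to(0,\infty)$ be continuous with $\norm{\Psi_x(w)}_{G,x}\le g(w)$ for all $x$ and $w$.
Let $\bar F\ge F$ be non-increasing.
Then, under Assumption~\ref{ass:LR},
\[
  \norm{[\beta_{u,t}A,B]}\le\Clr\norm{A}\norm{B}\abs{X}\,
  \bar F\Bigl(\Bigl[d(X,Y)-\clr\Bigl|\int_u^tg(w)\,\dd w\Bigr|\Bigr]_+\Bigr)
\]
for all $A\in\mA_X$, $B\in\mA_Y^+$ and $u,t\in I$.
\end{lemma}

\begin{proof}
For $u=t$ apply Assumption~\ref{ass:LR} to the zero-chain $0$.
Otherwise let $J$ be the closed interval with endpoints $u$ and $t$, and let $\bar g$ be the mean of $g$ over $J$.
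The map $w\mapsto u+\bar g^{-1}\int_u^wg$ is a $C^1$-diffeomorphism of $J$ that fixes both endpoints, and its inverse $\theta$ satisfies $\theta'=\bar g/(g\circ\theta)$.
Put $\tilde\Psi_x(w):=\theta'(w)\,\Psi_x(\theta(w))$ for $w\in J$, continued as a constant on either side of $J$.
This is a finite zero-chain on $I$ with $\tnorm{\tilde\Psi}_G\le\bar g$.
By the chain rule its cocycle satisfies $\tilde\beta_{u,w}=\beta_{u,\theta(w)}$ for $w\in J$, so $\tilde\beta_{u,t}=\beta_{u,t}$.
Now apply Assumption~\ref{ass:LR} to $\tilde\Psi$ and use $\bar g\,\abs{t-u}=\abs{\int_u^tg}$.
\end{proof}

\end{document}
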